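\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\allowdisplaybreaks

\begin{document}
\title{\textbf{Symmetry and sharp classification for a mixed order conformally invariant system}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the mixed order system
\[
-\Delta u=u^{p_1}e^{q_1v},\qquad (-\Delta)^{n/2}v=u^{p_2}e^{q_2v},\qquad u>0\quad\text{in }\R^n,\ n\ge3,
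\]
in the whole conformally invariant range $0\le p_1<\frac{n+2}{n-2}$, $0<p_2\le\frac{2n}{n-2}$. We assume only that the total curvature $\int u^{p_2}e^{q_2v}$ is finite and that $v=o(|x|^2)$. Every such solution is shown to be radially symmetric. If $q_2=0$, it is a standard bubble. If $q_2>0$, we construct solutions that are not bubbles and, outside one line in the $(p_1,p_2)$-plane, we find the optimal decay condition on $u$ that excludes them. For $n=4$, the classification was known for $p_1<1$ under additional hypotheses, by work of Yu and of Huang and Niu.
\end{abstract}

\section{Introduction}
This paper is concerned with the system
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&-\Delta u=f:=u^{p_1}e^{q_1v} &&\text{in }\R^n,\\
&(-\Delta)^{n/2}v=g:=u^{p_2}e^{q_2v} &&\text{in }\R^n,
\end{aligned}
\right.
\end{equation}
where $n\ge3$, $u>0$, $p_1,q_2\ge0$ and $p_2,q_1>0$. We always assume conformal invariance, that is,
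\begin{equation}\label{conf}
(n-2)p_1+\mu q_1=n+2,\qquad (n-2)p_2+\mu q_2=2n\qquad\text{for some }\mu>0 .
\end{equation}
Thus $p_1\in[0,\frac{n+2}{n-2})$, $p_2\in(0,\frac{2n}{n-2}]$ and $\mu>0$ are arbitrary. Let $\gamma=\frac12(n-1)!\,|\Sp^n|$, so that $\gamma^{-1}\ln\frac1{|x|}$ is a fundamental solution of $(-\Delta)^{n/2}$. Our standing hypothesis is
\begin{equation}\label{F}
\alpha:=\frac1\gamma\int_{\R^n}g\,dx<\infty\qquad\text{and}\qquad v(x)=o(|x|^2)\ \text{ as }|x|\to\infty. \tag{F}
\end{equation}
A solution is a pair $u\in C^2(\R^n)$, $v\in C(\R^n)$, with the second equation tested against Schwartz functions. For even $n$ this includes all classical solutions satisfying \eqref{F}. We call a solution \emph{standard} if
\begin{equation}\label{bubble}
u(x)=\frac{C_1}{(|x-x_0|^2+\eps^2)^{\frac{n-2}2}},\qquad v(x)=\frac\mu2\ln\frac{C_2}{|x-x_0|^2+\eps^2}.
\end{equation}
Such a pair solves \eqref{sys} exactly when
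\begin{equation}\label{const}
C_1^{p_1-1}C_2^{\mu q_1/2}=n(n-2)\eps^2,\qquad C_1^{p_2}C_2^{\mu q_2/2}=2^{n-1}(n-1)!\,\mu\,\eps^n .
\end{equation}

System \eqref{sys} couples two classical equations,
\[
-\Delta u=u^{\frac{n+2}{n-2}}\qquad\text{and}\qquad(-\Delta)^{n/2}v=(n-1)!\,e^{nv}.
\]
The positive solutions of the first were determined by Caffarelli, Gidas and Spruck \cite{CGS}. The finite volume solutions of the second were determined by Chen and Li \cite{CL} for $n=2$. Under the condition $v=o(|x|^2)$, Lin \cite{Lin} did the same for $n=4$, and Wei and Xu \cite{WX} for all even $n$. Hypothesis \eqref{F} is the exact counterpart of their assumptions.

For the coupled problem, Yu \cite{Yu} treated the system
\begin{equation}\label{Yu}
-\Delta u=e^{3v},\qquad\Delta^2v=u^4\qquad\text{in }\R^4
\end{equation}
under \eqref{F} and $e^{3v}\in L^1$. Dai and Qin \cite{DQ} treated $(-\Delta)^{1/2}u=e^{pv}$, $-\Delta v=u^4$ in $\R^2$, assuming finite total curvature and polynomial growth of $u$. Planar systems with more general nonlinearities appear in Guo and Peng \cite{GP} and Peng \cite{Peng}. The later results \cite{DDZ,CDH} on related systems in $\R^3$ and $\R^4$ also need a growth or integrability hypothesis beyond \eqref{F}.

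The work closest to ours is that of Huang and Niu \cite{HN}. For $n=4$ and $0\le p_1<1$, they proved that a solution of \eqref{sys} is standard if it satisfies \eqref{F}, $f\in L^1$, and one of the conditions
\begin{itemize}
\item[(H1)] $e^{3v}\in L^1$ and $u\in L^4$;
\item[(H2)] $v=O(\ln|x|)$ and $u\in L^t$ for some $t>\max\{p_2,3p_1\}$.
\end{itemize}

It is natural to ask whether \eqref{F} alone suffices, for all exponents in \eqref{conf}. The answer is yes if $q_2=0$, and in general no if $q_2>0$. Our main result describes the solutions in both cases.

\begin{thm}\label{T1}
Let $n\ge3$, assume \eqref{conf}, and let $(u,v)$ be a solution of \eqref{sys} satisfying \eqref{F}. Then $u$ and $v$ are radially symmetric and strictly decreasing about a common point, $\alpha\ge\mu$, and $q_2\alpha<2n$. Exactly one of the following holds.
\begin{itemize}
\item[(i)] $\alpha=\mu$ and $(u,v)$ is standard.
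\item[(ii)] $q_2>0$, $\alpha>\mu$, $q_1\alpha>2$, and $u$ has a positive limit at infinity.
\item[(iii)] $q_2>0$, $\alpha>\mu$, $q_1\alpha\le2$, $u\to0$ at infinity, and $u=|x|^{-\theta+o(1)}$ with $\theta=\frac{2-q_1\alpha}{p_1-1}$.
\end{itemize}
Case (iii) requires $p_1>\frac n{n-2}$ and $p_2\le\frac n2(p_1-1)$. The last inequality is strict if $\theta>0$.
\end{thm}

\begin{cor}\label{C1}
A solution of \eqref{sys} satisfying \eqref{F} is standard under any one of the following conditions:
\begin{itemize}
\item[(a)] $q_2=0$;
\item[(b)] $\inf u=0$, and either $p_1\le\frac n{n-2}$ or $p_2>\frac n2(p_1-1)$;
\item[(c)] $\inf u=0$ and $f\in L^1(\R^n)$;
\item[(d)] $p_1>\frac n{n-2}$ and $\liminf_{|x|\to\infty}|x|^{\theta_*}u(x)<\infty$, where $\theta_*=n-2-\frac2{p_1-1}$.
\end{itemize}
\end{cor}

Take $n=4$. Both (H1) and (H2) imply $\inf u=0$, so (b) and (c) each contain the theorem of \cite{HN}. Part (b) needs no integrability beyond \eqref{F}, and part (c) covers the full range $0\le p_1<3$. Part (a) removes the assumption $e^{3v}\in L^1$ from \cite{Yu}. Neither half of \eqref{F} can be dropped in (a); see Proposition \ref{needF}.

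The next theorem shows that the remaining hypotheses are needed. Put $\mu_n=\frac{(n(n-2))^{n/2}}{2^{n-1}(n-1)!}$, so that $\mu_4=\frac43$. On the line $p_2=\frac n2(p_1-1)$ the equations \eqref{const} degenerate, and they are solvable only if $\mu=\mu_n$.

\begin{thm}\label{T2}
Let $n\ge3$, assume \eqref{conf}, and let $q_2>0$.
\begin{itemize}
\item[(1)] If $p_2\ne\frac n2(p_1-1)$, or if $\mu<\mu_n$, then \eqref{sys} has a non-standard solution satisfying \eqref{F}.
\item[(2)] If $p_2\ne\frac n2(p_1-1)$ and $p_2<\max\{\frac n{n-2},\frac n2(p_1-1)\}$, then every $\alpha\in[\mu,2n/q_2)$ is attained by a solution satisfying \eqref{F}.
\end{itemize}
\end{thm}

By (1), the condition $\inf u=0$ cannot be omitted when $q_2>0$. For $n=4$ and $p_1<1$ these examples even have $f\in L^1$, since $q_1\alpha>4$. So (H1) and (H2) cannot simply be deleted from \cite{HN}. If $p_1>\frac n{n-2}$ and $p_2<\frac n2(p_1-1)$, letting $\alpha\downarrow\mu$ in (2) gives solutions of type (iii) with $\theta\uparrow\theta_*$. Hence the region in (b) is optimal up to its boundary, and in the complementary open region the exponent $\theta_*$ in (d) cannot be lowered.

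Two questions on the line $p_2=\frac n2(p_1-1)$ are left open: whether non-standard solutions exist for $\mu\ge\mu_n$, and whether (iii) occurs there with $\theta=0$. We also make no claim of uniqueness for the non-standard radial solutions.

Part of the argument allows an operator of any order in the first equation. For $0<s<n$, consider
\begin{equation}\label{IE}
u(x)=c_0+c_1\int_{\R^n}\frac{f(y)}{|x-y|^{n-s}}\,dy,\qquad v(x)=c_2+\frac1\gamma\int_{\R^n}\ln\frac{1+|y|}{|x-y|}\,g(y)\,dy,
\end{equation}
where $c_0\ge0$, $c_1>0$, $c_2\in\R$, and $f,g,\alpha$ are defined as above.

\begin{thm}\label{T3}
Let $n\ge2$, $0<s<n$, $p_1,q_2\ge0$ and $p_2,q_1,\mu>0$, with
\[
(n-s)p_1+\mu q_1=n+s,\qquad(n-s)p_2+\mu q_2=2n .
\]
Let $u>0$ and $v$ be continuous and satisfy \eqref{IE}, with $\alpha<\infty$. Then $\alpha\ge\mu$. If $\alpha=\mu$, then $(u,v)$ has the form \eqref{bubble} with $n-s$ in place of $n-2$. Moreover, $\alpha=\mu$ whenever $u\in L^{\frac{2n}{n-s}}(\R^n)$, and in particular whenever $q_2=0$.
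\end{thm}

This removes the growth assumption from the planar theorem of \cite{DQ}; see Remark \ref{planar}.

We use moving spheres and moving planes in integral form \cite{CLO,Li}, and we compare $\alpha$ with $\mu$ as in \cite{Yu,DQ,HN}. In those papers the extra hypotheses supply upper bounds at infinity before the spheres are moved. We work with relative differences, which are bounded automatically, and apply a small-measure argument in the spirit of \cite{BN}. When $\alpha>\mu$, upper bounds come from the blow-up technique of \cite{PQS}, and asymptotics from the Emden--Fowler analysis of \cite{GS,BVV}. The slowly decaying solutions resemble those of the Matukuma equation, whose symmetry was studied in \cite{YiLi}.

Section 2 contains the integral representation and the results we quote. Section 3 excludes $\alpha<\mu$ and proves Theorem \ref{T3}. Section 4 finds the asymptotic behavior when $\alpha>\mu$. Theorems \ref{T1} and \ref{T2} are proved in Sections 5 and 6.

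\section{Preliminaries}
We write $t_+=\max\{t,0\}$ and $B_r=B_r(0)$. For a continuous integrable function $g\ge0$ we set
\[
k(x)=\frac1\gamma\int_{\R^n}\ln\frac{1+|y|}{|x-y|}\,g(y)\,dy,\qquad\alpha=\frac1\gamma\int_{\R^n}g\,dy.
\]
The kernel lies between $-\ln(1+|x|)$ and $\ln(2+|x|)+(\ln\frac1{|x-y|})_+$. Therefore
\begin{equation}\label{kb}
k(x)\ge-\alpha\ln(1+|x|),\qquad\int_{B_1(x)}|k|\,dy\le C\ln(2+|x|).
\end{equation}
Moreover $k\in C^1$ for $n\ge2$ and $k\in C^2$ for $n\ge3$, with
\begin{equation}\label{grad}
\nabla k(x)=-\frac1\gamma\int_{\R^n}\frac{x-y}{|x-y|^2}\,g(y)\,dy,\qquad-\Delta k(x)=\frac{n-2}\gamma\int_{\R^n}\frac{g(y)}{|x-y|^2}\,dy .
\end{equation}

\begin{lemma}\label{rep}
A solution of \eqref{sys} satisfying \eqref{F} solves \eqref{IE} with $s=2$, $c_0=\inf u$ and $c_1=((n-2)|\Sp^{n-1}|)^{-1}$.
\end{lemma}
\begin{proof}
The first formula is the Riesz representation of the positive superharmonic function $u$. It gives $\int|y|^{2-n}f\,dy<\infty$ and $u\ge c(1+|x|)^{2-n}$.

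Let $\varphi$ be a Schwartz function whose Fourier transform vanishes near $0$. Then $\int\varphi=0$, and $\psi=\gamma^{-1}\ln\frac1{|\cdot|}*\varphi$ is a Schwartz function with $(-\Delta)^{n/2}\psi=\varphi$. By the equation and Fubini's theorem, $\int v\varphi=\int g\psi=\int k\varphi$. So the Fourier transform of $v-k$ is supported at the origin, and $v-k$ is a polynomial. By \eqref{F} and \eqref{kb} its degree is at most one. If it were not constant, the lower bounds for $u$ and $k$ would make $f$ grow exponentially in a cone, contradicting $\int|y|^{2-n}f\,dy<\infty$.
\end{proof}

\begin{lemma}\label{log}
Suppose in addition that $n\ge3$ and $g(y)\le C|y|^{-n}$. Then
\[
\omega(R):=\sup_{x\in\R^n}\int_{|y|\ge R}\frac{|y|}{|x-y|}\,g(y)\,dy
\]
is finite for all $R\ge0$ and tends to $0$ as $R\to\infty$. Furthermore,
\begin{equation}\label{gradv}
|x|\nabla k(x)+\alpha\frac x{|x|}\to0\quad\text{as }|x|\to\infty,\qquad\int_{\R^n}g\;x\cdot\nabla k\,dx=-\frac\alpha2\int_{\R^n}g\,dx .
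\end{equation}
\end{lemma}
\begin{proof}
Let $0<\eps\le\frac12$. On the set $|x-y|<\eps|y|$ we have $|y|g(y)\le C|x|^{1-n}$ and $|x-y|<2\eps|x|$. Hence $\omega(R)\le C\eps^{n-1}+\eps^{-1}\int_{|y|\ge R}g$, which proves the claims about $\omega$. Since $\big|\frac x{|x|^2}-\frac{x-y}{|x-y|^2}\big|=\frac{|y|}{|x||x-y|}$, formula \eqref{grad} gives, for $|x|>R$,
\[
\Big||x|\nabla k+\alpha\frac x{|x|}\Big|\le\frac1\gamma\int_{\R^n}\frac{|y|}{|x-y|}\,g(y)\,dy\le\frac{\alpha R}{|x|-R}+\frac{\omega(R)}\gamma .
\]
This proves the limit. For the last identity, insert \eqref{grad} and symmetrize in $x$ and $y$. The double integral converges absolutely because $\omega(0)<\infty$.
\end{proof}

We shall use the following known results.

\begin{lemma}\label{known}
\begin{itemize}
\item[(1)] {\rm\cite[Lemma 11.1]{LZ}} Let $0<w\in C^1(\R^n)$ and $\mu>0$. Suppose that for every $b\in\R^n$ there is $\lam>0$ with $w(b+x)=(\lam/|x|)^\mu w(b+\lam^2x/|x|^2)$ for all $x\neq0$. Then $w=C(|x-x_0|^2+\eps^2)^{-\mu/2}$ for some $C,\eps>0$ and $x_0\in\R^n$.
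\item[(2)] {\rm\cite{GS}} If $n\ge3$ and $0\le p<\frac{n+2}{n-2}$, then $-\Delta w=w^p$ has no positive solution in $\R^n$.
\item[(3)] {\rm\cite[Theorem 6.1]{BVV}} Let $N\ge2$, $p>1$, $(N-2)p<N+2$ and $0<(p-1)\Lambda<N$. Then every positive solution of $-\Delta_{\Sp^N}\Psi+\Lambda\Psi=\Psi^p$ on $\Sp^N$ is constant.
\item[(4)] {\rm\cite{Br}} Let $K$ be a nonempty compact convex subset of a Banach space, and let $\mathcal T:[0,T]\times K\to K$ be continuous. Then $\{(\tau,z):\mathcal T(\tau,z)=z\}$ has a connected component that meets both $\{0\}\times K$ and $\{T\}\times K$.
\end{itemize}
\end{lemma}

In (2), the range $p\le1$ is elementary. The Riesz representation shows that $m=\min_{\overline B_R}w$ satisfies $m\ge cR^2m^p$, which is impossible for large $R$ because $m\le w(0)$.

Finally, for $a,b>0$ and $p,q\ge0$ we have
\begin{equation}\label{elem}
1-a^pb^q\le(1+p)(1-a)_++(1+q)(1-b)_+ .
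\end{equation}

\section{Slow decay of $v$ cannot occur}
In this section the exponents are as in Theorem \ref{T3}, and $d=n-s$. Given functions $U>0$ and $V$, put $F=U^{p_1}e^{q_1V}$ and $G=U^{p_2}e^{q_2V}$. For $\lam>0$ put $x^*=\lam^2x/|x|^2$ and
\[
U_\lam(x)=\Big(\frac\lam{|x|}\Big)^dU(x^*),\qquad V_\lam(x)=V(x^*)+\mu\ln\frac\lam{|x|}.
\]
The relations between the exponents give
\[
F_\lam:=U_\lam^{p_1}e^{q_1V_\lam}=\Big(\frac\lam{|x|}\Big)^{n+s}F(x^*),\qquad G_\lam:=U_\lam^{p_2}e^{q_2V_\lam}=\Big(\frac\lam{|x|}\Big)^{2n}G(x^*).
\]
The next proposition allows a logarithmic term at the origin, so that it applies both to a solution and to its Kelvin transform.

\begin{pro}\label{spheres}
Let $U>0$ and $V$ be continuous in $\R^n\setminus\{0\}$, with $U$, $1/U$ and $e^V$ bounded near $0$. Suppose that $\int G=\gamma\alpha<\infty$ and that, for $x\ne0$,
\begin{equation}\label{IE2}
U(x)=c_0+c_1\int_{\R^n}\frac{F(y)}{|x-y|^d}\,dy,\qquad V(x)=c_2+\beta\ln|x|+\frac1\gamma\int_{\R^n}\ln\frac{1+|y|}{|x-y|}\,G(y)\,dy,
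\end{equation}
with $c_0\ge0$ and $c_1>0$. If $\delta:=\mu+2\beta-\alpha\ge0$, then $\delta=0$ and $V_\lam\equiv V$ for some $\lam>0$.
\end{pro}
\begin{proof}
\emph{Step 1: Formulas for the differences.} Let $D(x,y)=\frac{|x|}\lam|x^*-y|=\frac{|y|}\lam|x-y^*|$. Then
\[
D(x,y^*)=\frac\lam{|y|}|x-y|,\qquad D(x,y)^2-|x-y|^2=\lam^{-2}(\lam^2-|x|^2)(\lam^2-|y|^2).
\]
Evaluate \eqref{IE2} at $x$ and $x^*$, and substitute $y\mapsto y^*$ in the region $|y|>\lam$. For $0<|x|<\lam$ this gives
\begin{equation}\label{diff}
\begin{aligned}
U_\lam(x)-U(x)&=c_0\Big[\Big(\frac\lam{|x|}\Big)^d-1\Big]+c_1\int_{B_\lam}\Big(\frac1{|x-y|^d}-\frac1{D(x,y)^d}\Big)(F_\lam-F)(y)\,dy,\\
V_\lam(x)-V(x)&=\delta\ln\frac\lam{|x|}+\frac1\gamma\int_{B_\lam}\ln\frac{D(x,y)}{|x-y|}\,(G_\lam-G)(y)\,dy .
\end{aligned}
\end{equation}
Both kernels are positive, and $D\le2\lam$ in $B_\lam\times B_\lam$.

\emph{Step 2: A small exceptional set is empty.} In $B_\lam\setminus\{0\}$ define
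\[
\phi=(1-U_\lam/U)_+,\qquad\psi=(1-e^{V_\lam-V})_+,\qquad E_\lam=\{\phi+\psi>0\},\qquad N=\sup(\phi+\psi)\le2 .
\]
Fix $R$ and let $\lam\le R$. The functions $F$, $G$ and $1/U$ are bounded in $B_R\setminus\{0\}$. By \eqref{elem}, both $F-F_\lam$ and $G-G_\lam$ are at most $C_R(\phi+\psi)$. Since $\psi\le(V-V_\lam)_+$, \eqref{diff} yields
\[
N\le C_RN\sup_{x\in B_R}\int_{E_\lam}\Big(\frac1{|x-y|^d}+\ln\frac{2R}{|x-y|}\Big)dy .
\]
So there is $\eps_R>0$ such that $E_\lam=\emptyset$ whenever $\lam\le R$ and $|E_\lam|<\eps_R$. In particular, $E_\lam=\emptyset$ for small $\lam$.

\emph{Step 3: The limiting sphere.} If $E_\lam=\emptyset$, then $\int_{B_\lam}G\le\int_{B_\lam}G_\lam=\int_{\R^n\setminus B_\lam}G$. This fails for large $\lam$. Hence
\[
\bar\lam=\sup\{\lam:E_{\lam'}=\emptyset\text{ for all }\lam'\le\lam\}\in(0,\infty),
\]
and $E_{\bar\lam}=\emptyset$ by continuity. Suppose that $(U_{\bar\lam},V_{\bar\lam})\not\equiv(U,V)$. Since $p_2>0$, \eqref{diff} shows that $U_{\bar\lam}\not\equiv U$ implies $V_{\bar\lam}>V$ in $B_{\bar\lam}\setminus\{0\}$. Since $q_1>0$, it also shows that $V_{\bar\lam}\not\equiv V$ implies $U_{\bar\lam}>U$ there. So both inequalities are strict, and $|E_\lam|\to0$ as $\lam\to\bar\lam$ by dominated convergence. Step 2 then contradicts the definition of $\bar\lam$. Thus $(U_{\bar\lam},V_{\bar\lam})\equiv(U,V)$, and \eqref{diff} gives $\delta=0$.
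\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Suppose that $\alpha\le\mu$. A translation changes only the constant $c_2$ in \eqref{IE}, so Proposition \ref{spheres} applies with $\beta=0$ to every translate of $(u,v)$. Hence $\alpha=\mu$, and Lemma \ref{known}(1), applied to $e^v$, gives the formula for $v$. Then $g=(-\Delta)^{n/2}v=C(|x-x_0|^2+\eps^2)^{-n}$, and the formula for $u$ follows because $p_2>0$.

Now suppose that $u\in L^{2n/d}$ and, for contradiction, that $\alpha>\mu$. Then $c_0=0$. Let $(U,V)$ be the Kelvin transform of $(u,v)$ with $\lam=1$. A change of variables shows that $U\in L^{2n/d}$, $\int G=\gamma\alpha$, and \eqref{IE2} holds with $c_0=0$ and $\beta=\alpha-\mu$. Hence $\delta=\alpha-\mu>0$, and $1/U$ is bounded near $0$. Proposition \ref{spheres} gives a contradiction once we know that $U$ and $e^V$ are bounded near $0$.

We first use the argument of Brezis and Merle \cite{BM}. Given $m\ge1$, choose $\rho>0$ with $\sigma:=\gamma^{-1}\int_{B_{2\rho}}G<n/m$. Since $\beta>0$, \eqref{IE2} and Jensen's inequality give
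\[
e^{mV(x)}\le C\int_{B_{2\rho}}|x-y|^{-m\sigma}G(y)\,dy\qquad\text{for }0<|x|<\rho .
\]
So $e^V\in L^m_{loc}(\R^n)$ for every $m<\infty$.

Suppose that $U\in L^r_{loc}$ with $2n/d\le r<\infty$. Then $p_1/r<1$, and $F\in L^t_{loc}$ whenever $1/t>p_1/r$. In $B_1$ we have $U\le C+c_1\int_{B_2}|x-y|^{-d}F\,dy$. By Young's inequality, $U\in L^{\tilde r}_{loc}$ for every $\tilde r\in[1,\infty]$ with $1/\tilde r>p_1/r-s/n$. The gain satisfies
\[
\frac1r-\Big(\frac{p_1}r-\frac sn\Big)\ge\frac sn-\frac{(p_1-1)_+\,d}{2n}>0,
\]
because $p_1<\frac{n+s}{n-s}$. After finitely many steps, $U\in L^\infty_{loc}$. Then $G\in L^2_{loc}$, and $V$ is bounded above near $0$ by \eqref{IE2}. This is the desired contradiction.

Finally, if $q_2=0$, then $u^{2n/d}=g\in L^1$.
\end{proof}

\begin{rem}\label{planar}
Let $(u,v)$ be a classical solution of $(-\Delta)^{1/2}u=e^{pv}$, $-\Delta v=u^4$ in $\R^2$, with $p>0$ and $0\le u\in L^4$. By \cite[Lemma 2.1]{DQ}, which uses no growth assumption, $u=\frac1{2\pi}|x|^{-1}*e^{pv}$. The function $h=v-k$ is harmonic. By \eqref{kb} and $\int|y|^{-1}e^{pv}dy<\infty$,
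\[
e^{ph(x)}\le\frac1\pi\int_{B_1(x)}e^{ph}\,dy\le C(2+|x|)^{p\alpha+1}.
\]
So $h$ is constant, and Theorem \ref{T3} applies. Thus \cite[Theorem 1.1]{DQ} holds without the hypothesis $u=O(|x|^K)$.
\end{rem}

\section{Fast decay of $v$ forces slow decay of $u$}
Throughout this section, $(u,v)$ solves \eqref{sys}, satisfies \eqref{F}, and has $\alpha>\mu$. We write
\[
W=f/u=u^{p_1-1}e^{q_1v},\qquad A=|x|^2W .
\]

\begin{lemma}\label{bound}
The functions $A$ and $|x|^ng$ are bounded in $\R^n$.
\end{lemma}
\begin{proof}
Let $M=W^{1/2}+g^{1/n}$, and suppose that $|x_j|M(x_j)\to\infty$. Then $|x_j|\to\infty$. Let $y_j$ maximize $(\frac12|x_j|-|y-x_j|)M(y)$ on $\overline B_{|x_j|/2}(x_j)$. Put $r_j=\frac12|x_j|-|y_j-x_j|$ and $\rho_j=1/M(y_j)$. Then $r_j/\rho_j\to\infty$, and $M\le2/\rho_j$ in $B_{r_j/2}(y_j)$. Define
\[
u_j(z)=\frac{u(y_j+\rho_jz)}{u(y_j)},\qquad v_j(z)=v(y_j+\rho_jz)-v(y_j),\qquad g_j(z)=\rho_j^ng(y_j+\rho_jz).
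\]
With $a_j=\rho_j^2W(y_j)$ and $b_j=\rho_j^ng(y_j)$, we have $a_j^{1/2}+b_j^{1/n}=1$ and
\[
-\Delta u_j=a_ju_j^{p_1}e^{q_1v_j},\qquad g_j=b_ju_j^{p_2}e^{q_2v_j}.
\]
On each fixed ball, $0\le-\Delta u_j\le4u_j$ and $g_j\le2^n$ for large $j$. The integral of $g_j$ over the ball is at most $\int_{|y|\ge|x_j|/2}g$, which tends to $0$. By \eqref{grad}, uniformly for $|z|\le R$,
\[
|\nabla v_j(z)|\le\frac1\gamma\int_{B_{2R}}\frac{g_j(\zeta)}{|z-\zeta|}\,d\zeta+\frac\alpha R=o(1)+\frac\alpha R .
\]
As $R$ is arbitrary, $v_j\to0$ locally uniformly. By Harnack's inequality and elliptic estimates, a subsequence of $u_j$ converges in $C^1_{loc}$ to a positive function $w$. Since $\int_{B_1}g_j\to0$, we get $b_j\to0$ and so $a_j\to1$. Thus $-\Delta w=w^{p_1}$ in $\R^n$, contradicting Lemma \ref{known}(2).
\end{proof}

Lemma \ref{log} now applies to $v=k+c_2$. In particular,
\begin{equation}\label{vas}
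v(x)=-(\alpha+o(1))\ln|x|\qquad\text{as }|x|\to\infty.
\end{equation}
When $p_1>1$, we set
\[
\theta_0=\frac{2-q_1\alpha}{p_1-1},\qquad\Lambda=\theta_0(n-2-\theta_0).
\]
From $\alpha>\mu$, $p_1-1<\frac4{n-2}$ and $\Lambda\le\frac{(n-2)^2}4$ we obtain
\begin{equation}\label{th}
\theta_0<\frac{2-q_1\mu}{p_1-1}=\theta_*<\frac{n-2}2,\qquad(p_1-1)\Lambda<n-2 .
\end{equation}

\begin{lemma}\label{Alim}
As $|x|\to\infty$, either $A\to0$, or else $p_1>1$, $\theta_0>0$, $A\to\Lambda$ and $|x|\nabla A\to0$.
\end{lemma}
\begin{proof}
If $p_1\le1$, then $u\ge c|x|^{2-n}$ and \eqref{vas} give $A\le C|x|^{2+(n-2)(1-p_1)-q_1\mu}=C|x|^{-2}$ for large $|x|$.

Let $p_1>1$. Put $\kappa=(|x|^2e^{q_1v})^{1/(p_1-1)}$ and
\[
\Phi(t,\sigma)=(u\kappa)(e^t\sigma)=A(e^t\sigma)^{1/(p_1-1)},\qquad(t,\sigma)\in\R\times\Sp^{n-1}.
\]
By \eqref{gradv}, $\kappa_R(x):=\kappa(Rx)/\kappa(Re_1)\to|x|^{\theta_0}$ in $C^1_{loc}(\R^n\setminus\{0\})$ as $R\to\infty$. By Lemma \ref{bound}, the functions $u_R(x)=\kappa(Re_1)u(Rx)$ are locally uniformly bounded in $\R^n\setminus\{0\}$. They solve $-\Delta u_R=|x|^{-2}\kappa_R^{p_1-1}u_R^{p_1}$. So every sequence of translates $\Phi(\cdot+j,\cdot)$, with integers $j\to\infty$, has a subsequence converging in $C^1_{loc}$ to a classical solution $\Psi\ge0$ of
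\[
\Psi_{tt}+(n-2-2\theta_0)\Psi_t+\Delta_{\Sp^{n-1}}\Psi-\Lambda\Psi+\Psi^{p_1}=0 .
\]
For such a solution, the energy
\[
E_\Psi(t)=\int_{\Sp^{n-1}}\Big(\frac12\Psi_t^2-\frac12|\nabla_\sigma\Psi|^2-\frac\Lambda2\Psi^2+\frac{\Psi^{p_1+1}}{p_1+1}\Big)d\sigma
\]
satisfies $E_\Psi'=-(n-2-2\theta_0)\int\Psi_t^2\,d\sigma$, and $n-2-2\theta_0>0$ by \eqref{th}. Hence $E_\Psi(0)\le E_\Psi(1)$ forces $\Psi$ to be independent of $t$ on $[0,1]$. In that case $\Psi$ is a constant on $[0,1]\times\Sp^{n-1}$. If $\Lambda\le0$, integration over the sphere shows that it is $0$. If $\Lambda>0$, it is $0$ or $\Lambda^{1/(p_1-1)}$, by the strong maximum principle, \eqref{th} and Lemma \ref{known}(3).

We claim that the bounded sequence $E_\Phi(j)$ converges. Otherwise, choose a number $\ell$ strictly between its lower and upper limits and different from the energies of these constants. There are infinitely many $j$ with $E_\Phi(j)\le\ell\le E_\Phi(j+1)$. A corresponding limit satisfies $E_\Psi(0)\le\ell\le E_\Psi(1)$. So on $[0,1]\times\Sp^{n-1}$ it is one of the constants and has energy $\ell$, a contradiction.

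Therefore every limit $\Psi$ equals one of the constants on $[0,1]\times\Sp^{n-1}$. Since $\Phi$ is continuous, it converges to a single one of them as $t\to\infty$, and its first derivatives tend to zero.
\end{proof}

\begin{pro}\label{asym}
There is $\theta\in[0,\frac{n-2}2)$ such that, as $|x|\to\infty$,
\begin{equation}\label{gradu}
|x|\nabla\ln u+\theta\frac x{|x|}\to0,\qquad A\to\theta(n-2-\theta).
\end{equation}
Either $\theta=0$, or $p_1>1$ and $\theta=\theta_0$. In particular, $u=|x|^{-\theta+o(1)}$.
\end{pro}
\begin{proof}
In the second case of Lemma \ref{Alim}, differentiate $\ln A=2\ln|x|+(p_1-1)\ln u+q_1v$ and use \eqref{gradv}. This gives \eqref{gradu} with $\theta=\theta_0$.

Suppose that $A\to0$. Let $\bar u(r)$ be the mean of $u$ on $\partial B_r$, and put $a=-r\bar u'/\bar u$. By Harnack's inequality and elliptic estimates, the functions $u(Rx)/\bar u(R)$ are precompact in $C^1_{loc}(\R^n\setminus\{0\})$ as $R\to\infty$. Each limit is positive and harmonic in $\R^n\setminus\{0\}$, so it has the form $c+c'|x|^{2-n}$ and is radial. Hence $a$ is bounded and $|x|\nabla\ln u+a(|x|)x/|x|\to0$. Averaging the first equation gives
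\[
ra'=a^2-(n-2)a+o(1).
\]
For large $r$, each level other than $0$ and $n-2$ can therefore be crossed in only one direction. So $a$ converges, and its limit must be $0$ or $n-2$. In the second case $u=|x|^{2-n+o(1)}$ belongs to $L^{2n/(n-2)}$, and Theorem \ref{T3} contradicts $\alpha>\mu$. Thus \eqref{gradu} holds with $\theta=0$.
\end{proof}

\section{Proof of Theorem \ref{T1}}
When $\theta>0$, the potential $W$ is comparable to $|x|^{-2}$ and cannot be treated as a small perturbation at infinity. The planes can still be moved because, by \eqref{th}, the limit of $(p_1-1)A$ lies below the first nonzero eigenvalue of $\Sp^{n-1}$.

\begin{pro}\label{symm}
Let $(u,v)$ solve \eqref{sys} and satisfy \eqref{F}, with $\alpha>\mu$. Then $u$ and $v$ are radially symmetric about a common point.
\end{pro}
\begin{proof}
For $\lam\ge0$ let $\Sigma_\lam=\{x_1>\lam\}$, and let $x^\lam$ be the reflection of $x$ in $\partial\Sigma_\lam$. Write $u^\lam(x)=u(x^\lam)$, and similarly for $v,f,g$. By Lemma \ref{rep}, for $x\in\Sigma_\lam$,
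\begin{equation}\label{refl}
\begin{aligned}
u^\lam(x)-u(x)&=c_1\int_{\Sigma_\lam}\big(|x-y|^{2-n}-|x-y^\lam|^{2-n}\big)(f^\lam-f)(y)\,dy,\\
v^\lam(x)-v(x)&=\frac1\gamma\int_{\Sigma_\lam}\ln\frac{|x-y^\lam|}{|x-y|}\,(g^\lam-g)(y)\,dy .
\end{aligned}
\end{equation}
Both kernels are positive. Since $|y-y^\lam|\le2|y|$, the logarithm is at most $2|y|/|x-y|$. In $\Sigma_\lam$ define
\[
\eta=1-u^\lam/u,\quad\phi=\eta_+,\quad\psi=(1-e^{v^\lam-v})_+,\quad E_\lam=\{\phi+\psi>0\},\quad N=\sup(\phi+\psi)\le2 .
\]
The constants in Steps 1 and 2 do not depend on $\lam\ge0$.

\emph{Step 1: There is $R_0$ such that}
\begin{equation}\label{ext}
\sup_{\Sigma_\lam}\phi\le C\Big(\sup_{\Sigma_\lam}\psi+\sup_{\Sigma_\lam\cap B_{R_0}}\phi\Big),
\end{equation}
where a supremum over the empty set is $0$.

Let $\cL=-\Delta-2\nabla\ln u\cdot\nabla$ and $\rho=u^\lam/u$. A direct computation gives $\cL\eta=W(\rho-\rho^{p_1}e^{q_1(v^\lam-v)})$. For $0<\rho<1$ we have $\rho-\rho^{p_1}\le(p_1-1)_+(1-\rho)$. Hence
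\begin{equation}\label{Leta}
\cL\eta\le(p_1-1)_+W\eta+(1+q_1)W\psi\qquad\text{where }\eta>0 .
\end{equation}
For $x_1\ge0$, $x\ne0$, put $\xi=x_1/|x|\in[0,1]$ and $h=1+n(n+2)\xi-n\xi^2$. Then $1\le h\le C$, $x\cdot\nabla h=0$, $|\nabla h|\le C/|x|$, and
\[
-|x|^2\Delta h-(n-2)h=n+2+n(n+2)(\xi-\xi^2)\ge n+2 .
\]
By \eqref{gradu} and \eqref{th}, $\nabla\ln u\cdot\nabla h=o(|x|^{-2})$, and $(p_1-1)_+A\le n-2$ for large $|x|$. So there is $R_0$ with
\begin{equation}\label{barrier}
\cL h-(p_1-1)_+Wh\ge|x|^{-2}\qquad\text{for }|x|\ge R_0,\ x_1\ge0 .
\end{equation}
The function $\eta$ vanishes on $\partial\Sigma_\lam$. It tends to $0$ at infinity, by \eqref{gradu} and $|x^\lam|/|x|\to1$. If $t=\sup_{\Sigma_\lam}\eta/h$ is positive, it is therefore attained at some $\bar x\in\Sigma_\lam$. If $|\bar x|<R_0$, then \eqref{ext} follows at once. Otherwise, $\eta-th$ has a maximum at $\bar x$, so $\cL\eta(\bar x)\ge t\cL h(\bar x)$. Now \eqref{Leta} and \eqref{barrier} give $t\le(1+q_1)A(\bar x)\psi(\bar x)$, and \eqref{ext} follows from Lemma \ref{bound}.

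\emph{Step 2: There are $R_1,\eps_1>0$ such that $|E_\lam\cap B_{R_1}|<\eps_1$ implies $E_\lam=\emptyset$.}

By \eqref{elem}, $f-f^\lam\le Cf(\phi+\psi)$ and $g-g^\lam\le Cg(\phi+\psi)$. Estimating the right side of \eqref{ext} by \eqref{refl}, we find
\[
N\le CN\Big(\sup_{x\in\R^n}\int_{E_\lam}\frac{|y|\,g(y)}{|x-y|}\,dy+\sup_{|x|\le R_0}\int_{E_\lam}\frac{f(y)}{|x-y|^{n-2}}\,dy\Big).
\]
For $R_1\ge2R_0$, the region $|y|\ge R_1$ contributes at most $\omega(R_1)+C\int_{|y|\ge R_1}|y|^{2-n}f\,dy$ to the bracket. This tends to $0$ as $R_1\to\infty$, by Lemmas \ref{rep} and \ref{log}. Once $R_1$ is fixed, the remaining contribution tends to $0$ with $|E_\lam\cap B_{R_1}|$. Suitable choices give $N\le N/2$, so $N=0$.

\emph{Step 3: Moving the planes.} By Step 2, $E_\lam=\emptyset$ for $\lam\ge R_1$. Let
\[
\bar\lam=\inf\{\lam\ge0:E_{\lam'}=\emptyset\text{ for all }\lam'\ge\lam\}.
\]
Then $E_{\bar\lam}=\emptyset$. Suppose that $\bar\lam>0$ and that $(u,v)$ is not symmetric about $\partial\Sigma_{\bar\lam}$. Since $p_2,q_1>0$, \eqref{refl} gives $u^{\bar\lam}>u$ and $v^{\bar\lam}>v$ in $\Sigma_{\bar\lam}$. Then $|E_\lam\cap B_{R_1}|\to0$ as $\lam\to\bar\lam$, and Step 2 contradicts the definition of $\bar\lam$. So $\bar\lam>0$ yields a plane of symmetry. The same holds in the direction $-e_1$. If both procedures reach $0$, then $\{x_1=0\}$ is a plane of symmetry.

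Thus $(u,v)$ has a plane of symmetry orthogonal to every direction. Those orthogonal to $e_1,\dots,e_n$ meet at a point $x_0$, and $g$ is even about $x_0$. Since $g$ is positive and integrable, exactly one plane in each direction bisects its integral. Hence all the planes of symmetry pass through $x_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{rep} and Theorem \ref{T3}, either (i) holds, or $\alpha>\mu$ and $q_2>0$. In both cases the solution is radial, by Proposition \ref{symm}; we take its center as the origin. Since $-\Delta u>0$, and $-\Delta v>0$ by \eqref{grad}, both functions are strictly decreasing.

Integrate $\operatorname{div}(xg)=g\,(n+p_2\,x\cdot\nabla\ln u+q_2\,x\cdot\nabla v)$ over $B_R$. As $g\in L^1$, the boundary term tends to $0$ along a sequence $R\to\infty$. With \eqref{gradv} we obtain
\begin{equation}\label{poh}
\Big(n-\frac{q_2\alpha}2\Big)\int_{\R^n}g\,dx=-p_2\int_{\R^n}g\;x\cdot\nabla\ln u\,dx .
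\end{equation}
The right side is positive, so $q_2\alpha<2n$. From now on let $\alpha>\mu$.

Suppose that $q_1\alpha>2$. Then $\theta=0$ in Proposition \ref{asym}, so $f=|x|^{-q_1\alpha+o(1)}$. Hence $u-c_0=O(|x|^{-\eps})$ for some $\eps>0$. Since $u=|x|^{o(1)}$, we have $c_0>0$. This is case (ii).

Suppose that $q_1\alpha\le2$. Then $q_1\mu<2$, which means $p_1>\frac n{n-2}$. If $c_0>0$, then \eqref{kb} gives $f\ge c(1+|x|)^{-2}$, contradicting $\int|y|^{2-n}f\,dy<\infty$. So $u\to0$. The function $A=|x|^{(p_1-1)(\theta_0-\theta)+o(1)}$ is bounded, so $\theta\ge\theta_0\ge0$. Therefore $\theta=\theta_0$ and $A=|x|^{o(1)}$. This is case (iii).

It remains to restrict $p_2$ in this case. With $\nu=p_2/(p_1-1)$, \eqref{conf} gives the identity
\begin{equation}\label{gid}
|x|^ng=\big(|x|^2u^{p_1-1}e^{q_1v}\big)^\nu\big(|x|e^{2v/\mu}\big)^{n-2\nu}.
\end{equation}
Here $|x|e^{2v/\mu}=|x|^{1-2\alpha/\mu+o(1)}$. If $2\nu>n$, then $|x|^ng\to\infty$. If $2\nu=n$ and $\theta>0$, then $|x|^ng\to\Lambda^\nu>0$. Both contradict $g\in L^1$.
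\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Each condition excludes (ii), and (a) and (b) exclude (iii) directly. In case (iii) we have $\theta<\theta_*$ by \eqref{th}, and $f=Au/|x|^2=|x|^{-2-\theta+o(1)}\notin L^1$. So (c) and (d) exclude it as well.
\end{proof}

\section{Proof of Theorem \ref{T2}}
Let $q_2>0$. For $\tau\ge0$ we look for radial solutions of
\begin{equation}\label{St}
-\Delta u=\tau u^{p_1}e^{q_1v},\qquad(-\Delta)^{n/2}v=u^{p_2}e^{q_2v},\qquad u(0)=1,\quad v(0)=0 .
\end{equation}
For $\tau>0$, the pair $(u(x/\sqrt\tau),\tau^{n/2}v(x/\sqrt\tau))$ solves \eqref{sys} with $q_i,\mu,\alpha$ replaced by $\tau^{-n/2}q_i$, $\tau^{n/2}\mu$, $\tau^{n/2}\alpha$. So Theorem \ref{T1} and Proposition \ref{asym} apply to the solutions of \eqref{St} with $u>0$ that satisfy \eqref{F}. A solution of the form \eqref{bubble} requires $\tau\eps^2=n(n-2)$ and $\eps^n=2^{n-1}(n-1)!\,\mu$. Hence there is exactly one, and it occurs at $\tau_*=(\mu_n/\mu)^{2/n}$. We shall join it to $\tau=0$ by a connected set of solutions.

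Fix $T>0$ and put
\[
m_0=\frac{2(n+1)}{q_2},\qquad m_1=(n+1)m_0,\qquad\ell=m_1+1+\frac1\gamma\int_{B_1}\frac{dz}{|z|}.
\]
Let $K$ be the set of pairs $(u,v)$ of locally Lipschitz functions of $r=|x|\ge0$ with
\[
u(0)=1,\qquad v(0)=0,\qquad-Tr\le u'\le0,\qquad-\ell\le v'\le0 .
\]
It is convex, and compact for the norm $\sup e^{-r}(|u|+|v|)$. On $K$, convergence in this norm is locally uniform convergence. For $(u,v)\in K$ put
\[
f=u_+^{p_1}e^{q_1v},\qquad g=u_+^{p_2}e^{q_2v},\qquad m(r)=\frac1\gamma\int_{B_r}g\,dx,
\]
with the convention $u_+^0=1$. The functions $f$ and $g$ are nonincreasing, with values in $[0,1]$. Fix a continuous $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,m_1]$ and $\chi=0$ on $[m_1+1,\infty)$. Then $\tilde g=\chi(m)g$ satisfies $\gamma^{-1}\int\tilde g\le m_1+1$. Define $\mathcal T(\tau,u,v)=(\tilde u,\tilde v)$ by
\[
\tilde u(r)=1-\tau\int_0^rt^{1-n}\int_0^t\xi^{n-1}f(\xi)\,d\xi\,dt,\qquad\tilde v(x)=\frac1\gamma\int_{\R^n}\ln\frac{|y|}{|x-y|}\,\tilde g(y)\,dy .
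\]

\begin{lemma}\label{map}
The map $\mathcal T:[0,T]\times K\to K$ is well defined and continuous. At a fixed point we have $\tilde g=g$, and $b:=-rv'$ satisfies
\begin{equation}\label{blow}
b(r)\ge\frac r{r+R}\,m(R)\qquad\text{for }r\ge R>0 .
\end{equation}
If $T$ is large, then at every fixed point with $\tau=T$ the function $u$ is negative somewhere.
\end{lemma}
\begin{proof}
By \eqref{grad}, $-r\tilde v'(r)=\gamma^{-1}\int J(r,|y|)\tilde g(y)\,dy$, where $J(r,|y|)$ is the mean over $|x|=r$ of
\[
\frac{x\cdot(x-y)}{|x-y|^2}=\frac12+\frac{|x|^2-|y|^2}{2|x-y|^2}.
\]
We have $J\ge0$ because $\ln|x-y|$ is subharmonic in $x$. The displayed formula also gives $J\ge r/(r+|y|)$ for $|y|\le r$. Splitting the integral in \eqref{grad} at $|x-y|=1$ gives $|\tilde v'|\le\ell$. So $\mathcal T$ maps into $K$. It is continuous because $f$ and $\tilde g$ depend continuously on $(u,v)$ on compact sets, while the region $|y|>R$ contributes at most $(m_1+1)/(R-|x|)$ to $|\nabla\tilde v(x)|$ for $|x|<R$.

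Consider a fixed point, and suppose that $m(r_0)=m_0$ for some $r_0$. For $r\ge r_0$ we have $b\ge m_0/2$, and hence $g(r)\le g(r_0)(r_0/r)^{n+1}$. It follows that
\[
\int_{|y|>r_0}g\,dy\le n|B_{r_0}|\,g(r_0)\le n\int_{B_{r_0}}g\,dy .
\]
So $m\le m_1$ everywhere, whether or not such an $r_0$ exists. Thus $\tilde g=g$, and \eqref{blow} follows from the bounds on $J$.

If the last assertion failed, there would be fixed points with $\tau_j\to\infty$ and $u_j\ge0$. As $\ell$ does not depend on $T$, $v_j(x/\sqrt{\tau_j})\to0$ locally uniformly. A subsequence of $u_j(x/\sqrt{\tau_j})$ then converges to a nonnegative solution of $-\Delta w=w^{p_1}$ with $w(0)=1$. It is positive by the maximum principle, contradicting Lemma \ref{known}(2).
\end{proof}

Fix such a $T$, and let $\cC$ be the connected set of fixed points $(\tau,u,v)$ given by Lemma \ref{known}(4). Write $\alpha=m(\infty)$ and
\[
\cC_+=\{u>0\text{ everywhere and }\alpha>\mu\},\qquad\cC_-=\{u<0\text{ somewhere}\},
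\]
both regarded as subsets of $\cC$. The set $\cC_-$ is nonempty and open in $\cC$.

If $\tau=0$, then $u\equiv1$. As $g$ is nonincreasing and integrable, Lemma \ref{log} applies, and \eqref{poh} gives $\alpha=2n/q_2>\mu$. So these points lie in $\cC_+$. If $\tau>0$, then $u$ is strictly decreasing, so outside $\cC_-$ it is positive. By Theorem \ref{T1}, the only point of $\cC$ that can lie outside $\cC_+\cup\cC_-$ is the standard solution at $\tau_*$, which we denote by $Z$.

\begin{pro}\label{open}
The set $\cC_+$ is open in $\cC$. Moreover $Z\in\cC$, and $\cC_+\cup\{Z\}$ is connected.
\end{pro}
\begin{proof}
For a fixed point, let $f_{B_r}$ be the mean of $f$ over $B_r$. Where $u>0$, put
\[
a=-\frac{ru'}u=\frac{\tau r^2f_{B_r}}{nu},\qquad A=\frac{\tau r^2f}u,\qquad Q=a-(n-2)\Big(1-\frac f{f_{B_r}}\Big).
\]
The Pohozaev function of the first equation is
\[
P=r^{n-2}u^2\Big(a^2-(n-2)a+\frac{n-2}nA\Big)=r^{n-2}u^2aQ .
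\]
We have
\begin{equation}\label{ode}
ra'=A+a^2-(n-2)a,\qquad rA'=A\big(2-(p_1-1)a-q_1b\big).
\end{equation}
Together with \eqref{conf}, these give
\begin{equation}\label{Pp}
rP'=\frac{q_1}n\,r^{n-2}u^2A\,\big(\mu a-(n-2)b\big).
\end{equation}

At each point of $\cC_+$ there are arbitrarily large $r$ with $Q(r)<0$. For $\tau=0$ this holds because $a=0$ and $f$ is strictly decreasing. For $\tau>0$, the inequality $Q\ge0$ implies $ra'\ge\frac2{n-2}a(n-2-a)$. This cannot hold for all large $r$, since $a>0$ and $a\to\theta<n-2$ by Proposition \ref{asym}.

Given a point of $\cC_+$, we can therefore choose $r_0>R>0$ with
\[
\frac{r_0}{r_0+R}\,m(R)>\mu,\qquad u(r_0)>0,\qquad Q(r_0)<0 .
\]
These inequalities persist at nearby points of $\cC$. Consider such a point with $\tau>0$. It has $\alpha>\mu$ and $P(r_0)<0$, and $b>\mu$ on $[r_0,\infty)$ by \eqref{blow}. As long as $u>0$ and $P<0$ to the right of $r_0$, we have $a<n-2$. Then $u(r)\ge u(r_0)(r_0/r)^{n-2}$, and $P$ decreases by \eqref{Pp}. So $u>0$ and $P<0$ for all $r\ge r_0$, and the point lies in $\cC_+$.

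Thus $\cC_+$ and $\cC_-$ are disjoint, nonempty and open, and connectedness forces $Z\in\cC$. Suppose that the closed set $\cC_+\cup\{Z\}$ were the disjoint union of nonempty closed sets $Y_1\ni Z$ and $Y_2$. Then the closed sets $Y_1\cup\cC_-$ and $Y_2$ would disconnect $\cC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(1) By Proposition \ref{open}, $\tau$ takes every value in $[0,\tau_*)$ on $\cC_+$. If $\mu<\mu_n$, then $\tau_*>1$, and we take $\tau=1$. In general, if $(u,v)$ solves \eqref{St}, then $(Cu,v+c)$ solves \eqref{sys}, with the same $\alpha$, provided that
\[
C^{p_1-1}e^{q_1c}=\tau,\qquad C^{p_2}e^{q_2c}=1 .
\]
As a linear system in $(\ln C,c)$, this has determinant $(p_1-1)q_2-p_2q_1=\frac4\mu\big(\frac n2(p_1-1)-p_2\big)$. So it is solvable for every $\tau>0$ when $p_2\ne\frac n2(p_1-1)$.

(2) We have $\alpha=\mu$ at $Z$ and $\alpha=2n/q_2$ when $\tau=0$. It therefore suffices to show that $\alpha$ is continuous on the connected set $\cC_+\cup\{Z\}$. Fix a point of this set, with $\alpha=\alpha_0\ge\mu$, and let $\alpha'<\alpha_0$ be close to $\alpha_0$. By \eqref{blow}, $e^v\le Cr^{-\alpha'}$ for $r\ge1$, uniformly in a neighborhood of the point.

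If $q_2\alpha_0>n$, then $g\le Cr^{-q_2\alpha'}$, and dominated convergence applies. Otherwise $\tau>0$ at the point, and $q_2\mu\le n$. The latter means $p_2\ge\frac n{n-2}$, so $p_2<\frac n2(p_1-1)$ by hypothesis; that is, $2\nu<n$ in \eqref{gid}. For a positive solution we have $a\le n-2$, since otherwise $a$ would blow up at a finite radius by \eqref{ode}. Hence $A\le na\le n(n-2)$, and \eqref{gid} gives
\[
r^ng\le C\tau^{-\nu}r^{-(2\alpha'/\mu-1)(n-2\nu)}\qquad\text{for }r\ge1 .
\]
Dominated convergence applies again.
\end{proof}

We close by showing that both parts of \eqref{F} are needed in Corollary \ref{C1}(a).

\begin{pro}\label{needF}
System \eqref{Yu} has a non-standard solution with $0<u\in L^4(\R^4)$, and a non-standard solution with $u>0$ and $v=O(|x|)$.
\end{pro}
\begin{proof}
Let $I$ denote the Newtonian potential. Given a radial function $v$, put $u=I(e^{3v})$. Let $\tilde v$ be the radial solution of $-\Delta\tilde v=z$ with $\tilde v(0)=0$, where $z$ is specified below. In each case we exhibit a convex set, compact for the norm $\sup e^{-r}|v|$, that is preserved by $v\mapsto\tilde v$. The map is continuous there by dominated convergence, so it has a fixed point by Schauder's theorem.

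For the first solution, work in $\R^4$ with $z=4+I(u^4)$. If $v(0)=0$ and $v'\le-r$, then $u\le C(1+r)^{-2}$ and $4\le z\le4C_0$, with absolute constants. So the set $\{v(0)=0,\ -C_0r\le v'\le-r\}$ is preserved. A fixed point solves \eqref{Yu}, with $u\in L^4$ and $v\le-r^2/2$.

For the second solution, work in $\R^3$ with $z=I(u^4)/I(u^4)(0)$, on the set
\[
\Big\{v(0)=0,\ -\frac r3\le v'\le-\frac r{15(1+r)}\Big\}.
\]
There $u\le C/(1+r)$, $u(0)\ge\int_0^\infty te^{-t^2/2}dt=1$ and $0\le-u'\le r/3$. So $u\ge\frac56u(0)$ on $[0,1]$. We have $z(r)=\int_0^\infty\min\{1,t/r\}\,d\pi(t)$, where $\pi$ is the probability measure proportional to $tu^4dt$, and $\pi([0,\frac12])\le\frac14(\frac65)^4<\frac35$. Hence $\frac1{5(1+r)}\le z\le1$, and the set is preserved.

A fixed point satisfies $-\Delta u=e^{3v}$ and $\Delta^2v=cu^4$ for some $c>0$. Also $v=O(r)$, because $z\le C/r$. The pair $(c^{1/4}u,\,v+\frac1{12}\ln c)$, extended to $\R^4$ independently of $x_4$, is the required solution.
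\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BN} H. Berestycki, L. Nirenberg, On the method of moving planes and the sliding method, Bol. Soc. Brasil. Mat. 22 (1991), 1--37.
\bibitem{BVV} M.-F. Bidaut-V\'eron, L. V\'eron, Nonlinear elliptic equations on compact Riemannian manifolds and asymptotics of Emden equations, Invent. Math. 106 (1991), 489--539.
\bibitem{BM} H. Brezis, F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, Comm. Partial Differential Equations 16 (1991), 1223--1253.
\bibitem{Br} F. E. Browder, On continuity of fixed points under deformations of continuous mappings, Summa Brasil. Math. 4 (1960), 183--191.
\bibitem{CGS} L. Caffarelli, B. Gidas, J. Spruck, Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth, Comm. Pure Appl. Math. 42 (1989), 271--297.
\bibitem{CL} W. Chen, C. Li, Classification of solutions of some nonlinear elliptic equations, Duke Math. J. 63 (1991), 615--622.
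\bibitem{CLO} W. Chen, C. Li, B. Ou, Classification of solutions for an integral equation, Comm. Pure Appl. Math. 59 (2006), 330--343.
\bibitem{CDH} Y. Chen, W. Dai, B. Huang, Mixed order conformally invariant system with exponential growth and nonlocal nonlinear terms in critical dimensions, arXiv:2603.10404.
\bibitem{DDZ} W. Dai, L. Duan, R. Zhang, Classification of solutions to 3-D and 4-D mixed order conformally invariant systems with critical and exponential growth, arXiv:2401.03994.
\bibitem{DQ} W. Dai, G. Qin, Classification of solutions to conformally invariant systems with mixed order and exponentially increasing or nonlocal nonlinearity, SIAM J. Math. Anal. 55 (2023); arXiv:2108.07166.
\bibitem{GS} B. Gidas, J. Spruck, Global and local behavior of positive solutions of nonlinear elliptic equations, Comm. Pure Appl. Math. 34 (1981), 525--598.
\bibitem{GP} Y. Guo, S. Peng, Classification of solutions to mixed order conformally invariant systems in $\R^2$, J. Geom. Anal. 32 (2022), Paper No. 178.
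\bibitem{HN} G. Huang, Y. Niu, Classification of solutions for some mixed order elliptic system, arXiv:2211.13881.
\bibitem{YiLi} Y. Li, On the positive solutions of the Matukuma equation, Duke Math. J. 70 (1993), 575--589.
\bibitem{Li} Y. Y. Li, Remark on some conformally invariant integral equations: the method of moving spheres, J. Eur. Math. Soc. 6 (2004), 153--180.
\bibitem{LZ} Y. Y. Li, L. Zhang, Liouville-type theorems and Harnack-type inequalities for semilinear elliptic equations, J. Anal. Math. 90 (2003), 27--87.
\bibitem{Lin} C.-S. Lin, A classification of solutions of a conformally invariant fourth order equation in $\R^n$, Comment. Math. Helv. 73 (1998), 206--231.
\bibitem{Peng} S. Peng, Classification of solutions to mixed order elliptic system with general nonlinearity, SIAM J. Math. Anal. 55 (2023), 2774--2812.
\bibitem{PQS} P. Pol\'a\v{c}ik, P. Quittner, P. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems, I, Duke Math. J. 139 (2007), 555--579.
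\bibitem{WX} J. Wei, X. Xu, Classification of solutions of higher order conformally invariant equations, Math. Ann. 313 (1999), 207--228.
\bibitem{Yu} X. Yu, Classification of solutions for some elliptic system, Calc. Var. Partial Differential Equations 61 (2022), Paper No. 151.
\end{thebibliography}
\end{document}
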